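\documentclass[preprint,12pt]{elsarticle}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]

\newcommand{\dd}{\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\uU}{\underline{U}}
\newcommand{\uz}{\underline{z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\begin{frontmatter}
\title{A Short Proof of the Hypersonic Similarity Law for Steady Full Euler Flows over Lipschitz Wedges}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
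Chen, Kuang, Xiang, and Zhang proved that steady full Euler flows of small total variation
past a Lipschitz wedge of thickness $\tau$ converge in $L^1$, after scaling, to the solution of the
hypersonic small-disturbance equations, with the optimal rate $\tau^2$.
We give a short, self-contained proof of this theorem and of the well-posedness theorem on which it rests.
In Roe's variables the fluxes are quadratic and the slip condition is linear.
We use this to build a wave-front tracking scheme that solves no Riemann problem
and has no non-physical fronts, and to prove an $L^1$--stability estimate
for piecewise constant functions in terms of their residuals.
A change of $\tau$ or of the wedge only changes the residuals.
Existence, stability with respect to the data and the wedge, and the convergence rate
therefore follow from the same estimate. A single attached shock shows that the rate is optimal.
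\end{abstract}
\end{frontmatter}

\section{Introduction and Main Theorems}

This paper deals with the steady flow of a polytropic gas past a slender two-dimensional wedge with Lipschitz surface.
Let $M_\infty$ be the Mach number of the incoming flow and $\tau$ the thickness of the wedge.
The \emph{hypersonic similarity law} of Tsien \cite{tsien} and Van Dyke \cite{dyke} predicts that,
for large $M_\infty$, the rescaled flow depends on these two numbers essentially through their product
$a_\infty=\tau M_\infty$ alone.

For potential flow, the law was justified in \cite{kxz1}, and rates of convergence were found in \cite{ckxz2,kxz2}.
For the full Euler equations, existence and $L^1$--stability at a fixed Mach number were studied in \cite{chen-li,czz}.
The similarity law with its optimal rate is due to Chen, Kuang, Xiang, and Zhang \cite{ckxz},
and we know of no other proof of it.
The later work \cite{kly} concerns a different notion of solution, in which mass concentrates on the wedge.
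Our purpose is to give a simpler proof of the two theorems of \cite{ckxz}.

Fix $a_\infty>0$ and the adiabatic exponent $\gamma>1$. Write the physical position, velocity, density, and pressure as
$(x,\tau y)$, $u_\infty(1+\tau^2u,\tau v)$, $\rho_\infty\rho$, and $\rho_\infty u_\infty^2\tau^2p$.
The steady Euler equations for $U=(\rho,u,v,p)$ become
\begin{equation}\label{eq:sys}
\partial_xG(U)+\partial_yF(U)=0,
\end{equation}
where
\begin{gather*}
G=(\rho w,\ \rho uw+p,\ \rho vw,\ \rho wB),\qquad
F=(\rho v,\ \rho uv,\ \rho v^2+p,\ \rho vB),\\
w=1+\tau^2u,\qquad B=u+\frac{v^2+\tau^2u^2}{2}+\frac{\gamma p}{(\gamma-1)\rho}.
\end{gather*}
The gas fills $\Omega=\{x>0,\ y<g(x)\}$, below the wall $\Gamma=\{x>0,\ y=g(x)\}$, and
\begin{equation}\label{eq:ibc}
v=g'(x)\,w\quad\mbox{on $\Gamma$},\qquad\quad U(0,y)=U_0(y)\quad\mbox{for $y<0$}.
\end{equation}
For $\tau=0$ this is the hypersonic small-disturbance problem. We treat $\tau=0$ and $\tau>0$ together.

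\begin{definition}[Entropy solutions]\label{def:sol}
A bounded function $U\in BV_{\rm loc}(\overline\Omega)$ is an entropy solution of \eqref{eq:sys}--\eqref{eq:ibc}
if its trace on $\Gamma$ satisfies $v=g'w$ and the following hold.
\begin{enumerate}
\item[(i)] For all $\varphi\in C_c^\infty(\R^2;\R^4)$ with $\varphi_2=\varphi_3=0$ on $\Gamma$,
\[
\iint_\Omega\big(G(U)\cdot\varphi_x+F(U)\cdot\varphi_y\big)\,\dd x\dd y
+\int_{-\infty}^0G(U_0)\cdot\varphi(0,y)\,\dd y=0.
\]
\item[(ii)] For all $\psi\in C_c^\infty(\R^2)$ with $\psi\ge0$,
\[
\iint_\Omega\rho^{1-\gamma}p\,(w\psi_x+v\psi_y)\,\dd x\dd y
+\int_{-\infty}^0\rho_0^{1-\gamma}p_0w_0\,\psi(0,y)\,\dd y\le0.
\]
\end{enumerate}
\end{definition}

The background state is $\uU=(1,0,0,\frac1{\gamma a_\infty^2})$. The two problems posed in \cite{ckxz} are as follows.

\medskip\noindent
{\bf Problem I.} \emph{Construct global entropy solutions $U^{(\tau)}$ near $\uU$ that depend
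Lipschitz continuously on $U_0$ and $g'$ in $L^1$, uniformly for small $\tau$.}

\medskip\noindent
{\bf Problem II.} \emph{Find the exact order of $U^{(\tau)}-U^{(0)}$ in $L^1$ as $\tau\to0$.}

\medskip
A \emph{profile} at $x$ is a function $U$ with $U-\uU\in(BV\cap L^1)((-\infty,g(x)))$.
Profiles are extended by $\uU$ above the wall. We write $\|\cdot\|$ for the norm of $L^1(\R)$,
and $\|\cdot\|_{BV}$ for the total variation of a function over its original domain.

\medskip\noindent
{\bf Assumptions.} For a small $\varepsilon>0$:
\begin{enumerate}
\item[$\mathbf{(U_0)}$] $U_0$ is a profile at $x=0$, and $\|U_0\|_{BV}\le\varepsilon$.
\item[$\mathbf{(g)}$] $g$ is Lipschitz, $g(0)=0$, and $|g'(0)|+\|g'\|_{BV}\le\varepsilon$.
\end{enumerate}
We take $g'$ right-continuous. The further conditions $g'\in L^1$ and $g<0$ of \cite{ckxz} are not needed.

\begin{theorem}\label{thm:1}
There are $\varepsilon_0,\tau_0,C_1,L>0$, depending only on $(\gamma,a_\infty)$, with the following property.
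Let $0<\varepsilon<\varepsilon_0$, $0\le\tau<\tau_0$, and let $g$ satisfy $\mathbf{(g)}$.
Then there are sets $\cD_x$ of profiles at $x$, containing all those with $\|U\|_{BV}\le\varepsilon$, and maps
$\cP^{(\tau)}(x,x_0):\cD_{x_0}\to\cD_x$ for $0\le x_0\le x$, such that{\rm:}
\begin{enumerate}
\item[\rm(i)] $\cP^{(\tau)}(x,x)=\Id$, and
$\cP^{(\tau)}(x,x')\circ\cP^{(\tau)}(x',x_0)=\cP^{(\tau)}(x,x_0)$ for $x_0\le x'\le x$.
\item[\rm(ii)] Every $U\in\cD_x$ satisfies $\|U-\uU\|_{L^\infty}+\|U\|_{BV}\le C_1\varepsilon$.
For $U_0\in\cD_0$, the function $U^{(\tau)}(x,\cdot)=\cP^{(\tau)}(x,0)U_0$ is an entropy solution of
\eqref{eq:sys}--\eqref{eq:ibc}.
\item[\rm(iii)] Let $\tilde\cP^{(\tau)}$ and $\tilde\cD_x$ belong to a second wall $\tilde g$ satisfying $\mathbf{(g)}$.
For $U\in\cD_{x_0}$, $\tilde U\in\tilde\cD_{x_0}$, and $x_0\le x'\le x''$,
\begin{align}
&\big\|\cP^{(\tau)}(x',x_0)U-\tilde\cP^{(\tau)}(x'',x_0)\tilde U\big\|\nonumber\\
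&\le L\Big(|x'-x''|+\|U-\tilde U\|+|g(x_0)-\tilde g(x_0)|+\int_{x_0}^{x'}|g'-\tilde g'|\,\dd x\Big).\label{eq:stab}
\end{align}
\item[\rm(iv)] The map is unique as a limit of wave-front tracking{\rm:} every sequence of wave-front tracking
approximations {\rm(}Definition {\rm\ref{def:wft})} with datum $U\in\cD_{x_0}$ converges to $\cP^{(\tau)}(\cdot,x_0)U$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:2}
There are $C_2,c_2>0$, depending only on $(\gamma,a_\infty)$, such that, under $\mathbf{(U_0)}$ and $\mathbf{(g)}$
with $\varepsilon<\varepsilon_0$ and $\tau<\tau_0$,
\begin{equation}\label{eq:rate}
\|U^{(\tau)}(x,\cdot)-U^{(0)}(x,\cdot)\|\le C_2\,\varepsilon\,x\,\tau^2\qquad\mbox{for all $x\ge0$}.
\end{equation}
The estimate is optimal. For every $\varepsilon<\varepsilon_0$ and $x_*>0$, there are such data, independent of $\tau$
and with $g'\in L^1$ and $g<0$ on $(0,\infty)$, for which the left-hand side is at least $c_2\,\varepsilon\,x\,\tau^2$
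for all $x\le x_*$ and $\tau<\tau_0$.
\end{theorem}

\begin{remark}
Part (iv) is the sense in which uniqueness is proved in \cite{ckxz}.
It also shows that our solutions, including the one for $\tau=0$, are the solutions compared there.
The term $|g(x_0)-\tilde g(x_0)|$ in \eqref{eq:stab} vanishes for $x_0=0$.
It is absent from the statement of \cite[Theorem 1.1(iii)]{ckxz}, but for $x_0>0$ it cannot be omitted;
see Remark \ref{rem:offset}.
\end{remark}

The difficulties are that the system has a double eigenvalue and that the wall is characteristic for it.
In \cite{ckxz}, the solutions are built with accurate and simplified Riemann solvers over polygonal walls.
Two walls are compared through a bound on the variation of the flow angle along intermediate curves,
and the two systems by matching their Riemann solutions in each wave configuration.
The interior part of the $L^1$ estimate is quoted from \cite{bly}.
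We need none of these steps. Our argument has three parts.

\smallskip
{\bf Step 1.} In Roe's variables, the Rankine--Hugoniot condition says that a jump is an eigenvector at its own midpoint.
We let jumps cross or add up without correction, and project them onto the eigenspaces only on the lines $x=nh$.
The error in each strip is bounded by the decrease of a Glimm-type functional across that strip,
so the total error is $O(h)$.

{\bf Step 2.} We decompose the difference of two piecewise constant functions along the eigenspaces at their midpoint.
One algebraic identity then controls a weighted $L^1$ distance, for all three families, in terms of the residuals of the fronts.

{\bf Step 3.} An approximate solution for one value of $\tau$ and one wall is, after a translation,
an approximate solution for any other. Its additional residual is read off from \eqref{eq:sys}--\eqref{eq:ibc}.

\smallskip
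Several of the ideas are known. The variables are Roe's parameter vector \cite{roe}.
Decomposing a difference with an averaged matrix, and the resulting jump relation \eqref{eq:key},
are due to Hu and LeFloch \cite{hu-lefloch,lefloch}.
The weights are those of Bressan, Liu, and Yang \cite{bly,liu-yang}, and the interaction potential goes back to Glimm \cite{glimm}.
Giving more weight to waves that run into the boundary is standard \cite{amadori,ckxz,chen-li,dm}.
For wave-front tracking, see \cite{bressan,risebro};
jumps that cross unchanged during a time step occur in LeVeque's large time step method \cite{leveque}.
Step 3 uses a discrete form of Bressan's error formula \cite{bressan};
for the Cauchy problem, dependence on the flux was treated in \cite{bianchini-colombo,ccz}.
Freely crossing jumps, and a residual similar to ours, also appear in the recent work \cite{zlh} on the control of
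strictly hyperbolic systems.
What we add is the scheme of \S\ref{sec:scheme}, with its error bound, and the short form of the stability proof,
which covers the double eigenvalue and the wall. No result of the works just cited is assumed.

In \S2 we construct the solutions for fixed $\tau$ and $g$.
In \S3 we compare different systems and walls, and prove Theorem \ref{thm:1}.
In \S4 we prove Theorem \ref{thm:2}.

Throughout, $t_+=\max\{t,0\}$. The positive constants $C$ and $c$, and those implied by $O(\cdot)$, depend only on $(\gamma,a_\infty)$.
We shall choose large constants $M$, $\omega$, and $K$, then a small radius $\eta$, and finally $\tau_0,\varepsilon_0\le\eta$.
The constants that enter each choice do not depend on it or on the later ones.

\section{A Linearized Wave-Front Tracking Scheme and Well-Posedness of Problem I}

In this section, $\tau\in[0,\eta]$ and $g$ are fixed, with $|g'|\le\eta$.

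\subsection{System \eqref{eq:sys} in Roe's variables}

Put
\[
z=\sqrt\rho\,(1,u,v,B),\qquad \zeta(z)=z_1+\tau^2z_2,\qquad n_s(z)=z_3-s\,\zeta(z)\quad(s\in\R).
\]
Near $\uU$, the map $U\mapsto z$ is a diffeomorphism that depends smoothly on $\tau^2$.
We identify $U$ with $z$; this changes norms and variations by bounded factors.
Let $\uz$ be the image of $\uU$, and $\cO$ the closed ball of radius $\eta$ about $\uz$.
The form $n_s(z)=\sqrt\rho\,(v-sw)$ is linear in $z$, and the slip condition reads $n_{g'}(z)=0$. Moreover,
\begin{equation}\label{eq:quad}
\begin{aligned}
p&=\frac{\gamma-1}{\gamma}\Big(z_1z_4-z_1z_2-\frac{z_3^2+\tau^2z_2^2}{2}\Big),\\
F-sG&=n_s(z)\,z+p\,(\mathbf e_3-s\,\mathbf e_2),
\end{aligned}
\end{equation}
where $\mathbf e_j$ are the coordinate vectors. Thus $p$, $F$, and $G$ are quadratic in $z$.
From now on, derivatives of these functions are taken with respect to $z$.

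\begin{lemma}\label{lem:alg}
For small $\eta$, the matrix $DG$ is invertible on $\cO$, and
\[
DG^{-1}DF=\sum_{i=-1}^1\lambda_i\Pi_i,\qquad \lambda_i=\frac{i}{a_\infty}+O(\eta),\qquad \lambda_0=\frac{z_3}{\zeta}.
\]
Here $\Pi_{-1},\Pi_0,\Pi_1$ are complementary projections of ranks $1,2,1$, and $\lambda_i,\Pi_i$ are smooth in $(z,\tau^2)$.
For $m,z\in\cO$, the following hold.
\begin{enumerate}
\item[\rm(i)] The forms $Dp(m)$ and $n_{\lambda_0(m)}$ vanish on the range of $\Pi_0(m)$, and
\begin{equation}\label{eq:ld}
|\lambda_0(z)-\lambda_0(m)|\le C\,|(\Id-\Pi_0(m))(z-m)|.
\end{equation}
\item[\rm(ii)] For $k=\pm1$, the range of $\Pi_k$ is spanned by a smooth unit vector $r_k$ with
\begin{equation}\label{eq:gnl}
D\lambda_k(z)r_k(m)\ge c,\quad k\,Dp(m)r_k(m)\ge c,\quad n_s(r_k(m))\ge c\ \ \mbox{for $|s|\le\eta$}.
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
Write $n=n_s(z)$ and $\mathbf e=\mathbf e_3-s\mathbf e_2$. By \eqref{eq:quad},
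\[
(DF-sDG)\,r=n\,r+n_s(r)\,z+(Dp\,r)\,\mathbf e,
\]
which is $n\,\Id$ plus a map of rank two. Since $n_s(\mathbf e)=1+\tau^2s^2$, $Dp\,z=2p$, and
$Dp\,\mathbf e=-\frac{\gamma-1}{\gamma}n$,
\[
\det(DF-sDG)=n^2\det\begin{pmatrix}2n&1+\tau^2s^2\\2p&n/\gamma\end{pmatrix}
=\frac2\gamma\,n^2\big(n^2-\gamma p(1+\tau^2s^2)\big).
\]
The coefficient of $s^4$ is $\det DG$, and it does not vanish on $\cO$.
At the double root $s=z_3/\zeta$, the kernel is the plane $\{n_s(r)=Dp\,r=0\}$. The other two roots are simple, and
\begin{equation}\label{eq:bg}
\lambda_{\pm1}(\uz)=\pm(a_\infty^2-\tau^2)^{-1/2}.
\end{equation}
This gives the decomposition and the first part of (i).
Estimate \eqref{eq:ld} follows from $\lambda_0(z)-\lambda_0(m)=n_{\lambda_0(m)}(z-m)/\zeta(z)$.

By continuity, it suffices to check (ii) at $z=m=\uz$ and $\tau=s=0$.
For $\tau=0$ we have $\lambda_k=v+k\sqrt{\gamma p/\rho}$.
In the variables $(\rho,u,v,p)$, the eigenvector at $\uU$ is $(ka_\infty,-k/a_\infty,1,k/a_\infty)$.
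On it, the three quantities in \eqref{eq:gnl} equal $\frac{\gamma+1}2$, $\frac1{a_\infty}$, and $1$.
\end{proof}

For a quadratic map, an increment equals the derivative at the midpoint applied to the difference.
Hence, for states $z^\pm$ with midpoint $m\in\cO$ and difference $J=z^+-z^-$,
\begin{equation}\label{eq:roe}
[F-sG]=DG(m)\sum_i(\lambda_i(m)-s)\,\Pi_i(m)J,\qquad [p]=Dp(m)J,
\end{equation}
where $[f]=f(z^+)-f(z^-)$.

\subsection{Front functions and their defects}

\begin{definition}[Front functions]\label{def:front}
A \emph{front function} on $[x_0,x_1]$ is an $L^1$--continuous family of profiles $z(x)=z(x,\cdot)$ of the following form.
Finitely many \emph{breakpoints} divide $[x_0,x_1]$ into intervals.
Over each interval, $z$ consists of constant states $z_{(0)}=\uz,z_{(1)},\dots,z_{(N)}$,
separated by Lipschitz curves $y_1\le\dots\le y_N\le g$, called \emph{fronts}.
The jumps $J_\alpha=z_{(\alpha)}-z_{(\alpha-1)}$ are nonzero, and the \emph{total strength}
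$V=\sum_\alpha|J_\alpha|$ is at most $\eta$.
Each front has a fixed \emph{family} $k\in\{-1,0,1\}$, and its slope $s$ satisfies, almost everywhere,
\begin{equation}\label{eq:family}
|a_\infty s|\le\tfrac23\quad\mbox{if $k=0$},\qquad\quad k\,a_\infty s\ge\tfrac13\quad\mbox{if $k=\pm1$}.
\end{equation}
\end{definition}

All the states lie in $\cO$, and \eqref{eq:family} gives
\begin{equation}\label{eq:sep}
\sgn(i-k)\,(\lambda_i-s)\ge c\qquad\mbox{on $\cO$, for $i\ne k$}.
\end{equation}
A front function need not solve any equation. For a front with lower state $z^-$ and upper state $z^+$, and for the wall, set
\begin{equation}\label{eq:defect}
d=\big|[F-sG]\big|+\big(s[p]\big)_+^2,\qquad b=|n_{g'}(z_{(N)})|.
\end{equation}
The \emph{defect} of $z$ at $x$ is $\cE(x)=b+\sum_\alpha d_\alpha$.
The second term of $d$ penalizes fronts across which the gas expands.

At a breakpoint $x$, let $N_k^-(y)$ and $N_k^+(y)$ be the total strengths of the fronts of family $k$
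that arrive at and leave $(x,y)$, respectively. The \emph{production} at $x$ is
\[
\sum_{k}\sum_y\big(N_k^+(y)-N_k^-(y)\big)_+.
\]
The production of $z$ is the sum of these numbers over the breakpoints in $(x_0,x_1)$.

For a front of family $k$ with jump $J$ and midpoint $m$, define the \emph{impurity} $e$ and the \emph{amplitude} $\sigma$ by
\[
e=|J-\Pi_k(m)J|,\qquad \Pi_k(m)J=\sigma\,r_k(m)\ \ \mbox{if $k=\pm1$},\qquad \sigma=0\ \ \mbox{if $k=0$}.
\]

\begin{lemma}\label{lem:defect}
Every front satisfies
\begin{equation}\label{eq:d1}
e+|J|\,|s-\lambda_k(m)|+\sigma_+^2\le Cd.
\end{equation}
If $s=\lambda_k(m)$, then also
\begin{equation}\label{eq:d2}
d\le C(e+\sigma_+^2),\qquad \big[\rho^{1-\gamma}p\,(v-sw)\big]\ge-Cd.
\end{equation}
\end{lemma}

\begin{proof}
1. By \eqref{eq:roe}, $|[F-sG]|$ is comparable to $\sum_i|\lambda_i(m)-s|\,|\Pi_i(m)J|$.
For $i\ne k$, \eqref{eq:sep} gives $1+|\lambda_k-s|\le C|\lambda_i-s|$.
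This bounds the first two terms of \eqref{eq:d1}. It also shows that $[F-sG]=O(e)$ when $s=\lambda_k(m)$.
By Lemma \ref{lem:alg}, $[p]=O(e)$ if $k=0$.
If $k=\pm1$, then $k[p]=c'\sigma+O(e)$ with $c\le c'\le C$, and $ks\ge c$.
The bound on $\sigma_+^2$ and the first part of \eqref{eq:d2} follow.

\smallskip
2. For the entropy inequality, replace $z^\pm$ by $m\pm\frac12\Pi_k(m)J$.
This changes its left-hand side by $O(e)$ and makes $[F-sG]=0$.
The mass flux $j=\rho(v-sw)=z_1n_s(z)$ is then the same on both sides, and we must estimate $j[p\rho^{-\gamma}]$.
If $k=0$, then $j=0$ by Lemma \ref{lem:alg}(i).
If $k=\pm1$, then $kj<0$, and
\begin{equation}\label{eq:rh}
j[u]=s[p],\qquad j[v]=-[p],\qquad [B]=0.
\end{equation}
With $\langle\cdot\rangle$ denoting the mean of the two sides,
\[
0=[B]=\langle w\rangle[u]+\langle v\rangle[v]+\tfrac{\gamma}{\gamma-1}[p/\rho]
=-\langle1/\rho\rangle[p]+\tfrac{\gamma}{\gamma-1}[p/\rho].
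\]
This is the Hugoniot relation. With $t=p^+/p^-$ and $\kappa=\frac{\gamma-1}{\gamma+1}$,
it says $\rho^-/\rho^+=\frac{1+\kappa t}{t+\kappa}$. Since
\[
\frac{\dd}{\dd t}\log\Big(t\Big(\frac{1+\kappa t}{t+\kappa}\Big)^\gamma\Big)
=\frac{\kappa(t-1)^2}{t(1+\kappa t)(t+\kappa)},
\]
the jump $[p\rho^{-\gamma}]$ has the sign of $[p]$, which is that of $k\sigma$, and it is $O(|\sigma|^3)$.
Hence $j[p\rho^{-\gamma}]\ge-C\sigma_+^3\ge-Cd$.
\end{proof}

\subsection{The wave-front tracking algorithm}\label{sec:scheme}

Call a front \emph{expansive} if $k=\pm1$ and $D\lambda_k(z)J>0$ for all $z\in\cO$.
This property depends only on $k$ and $J$, and not on the adjacent states. By \eqref{eq:gnl},
\begin{equation}\label{eq:nonexp}
\sigma\le Ce\qquad\mbox{for every front that is not expansive}.
\end{equation}

The algorithm keeps an ordered list of fronts, each with a position, a family, and a jump.
The states are obtained by adding the jumps successively to $\uz$, and zero jumps are discarded.
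\emph{Each front travels with slope $\lambda_k(m)$, where $m$ is its current midpoint.}
The following operations are carried out, one at a time and in any order, as soon as they apply.
\begin{enumerate}
\item[(O1)] \emph{Crossing.} If two consecutive fronts of different families are at the same point,
and the lower one has the larger slope, exchange them in the list. Each keeps its family and its jump.
\item[(O2)] \emph{Merging.} If the same happens for two fronts of one family, with jumps $J$ and $J'$,
replace them by one front of that family with jump $J+J'$.
\item[(O3)] \emph{Absorption.} If the last front is on the wall and has family $0$ or $1$, delete it.
\end{enumerate}
Fix $h>0$. On each line $x=x_0+nh$, $n\ge0$, once (O1)--(O3) no longer apply, we perform one round of the following
operations, in the order given, and then resume (O1)--(O3).
\begin{enumerate}
\item[(O4)] \emph{Splitting.} Replace each front by three fronts of families $-1,0,1$, in this order,
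with jumps $\Pi_{-1}(m)J$, $\Pi_0(m)J$, $\Pi_1(m)J$.
\item[(O5)] \emph{Emission.} Add on the wall a last front of family $-1$, with jump
\[
J=-\frac{n_{g'}(z_{(N)})}{n_{g'}(r)}\,r,\qquad r=r_{-1}(z_{(N)}).
\]
This restores the slip condition.
\item[(O6)] \emph{Halving.} Replace each expansive front by two fronts of its family, each with half its jump.
\end{enumerate}
We start at $x_0$ from a step profile, whose jumps are labelled with family $0$ before the first splitting.
The resulting function is denoted by $z_h$.

An operation does not change the states adjacent to the fronts that take no part in it.
As long as the states stay in $\cO$, fronts of family $-1$ move away from the wall,
and in (O1) the lower front has the higher family.
Each of (O1)--(O3) therefore reduces the number of fronts plus the number of pairs $\alpha<\beta$ with $k_\alpha>k_\beta$.
So only finitely many operations occur in each strip of width $h$.

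\subsection{Uniform bounds and consistency}

\begin{proposition}\label{prop:scheme}
Let $\mathbf{(g)}$ hold, and let the initial step profile have variation at most $\varepsilon$.
If $\varepsilon$ is small, then $z_h$ is defined for all $x\ge x_0$ and is a front function on every $[x_0,x_1]$.
Its total strength and its production are at most $C\varepsilon$, and
\begin{equation}\label{eq:cons}
\int_{x_0}^\infty\cE(x)\,\dd x\le C\varepsilon h,\qquad \|z_h(x')-z_h(x'')\|\le C\varepsilon|x'-x''|.
\end{equation}
\end{proposition}

\begin{proof}
Let $V_k$ be the total strength of family $k$, and $V_g(x)$ the variation of $g'$ on $[x,\infty)$. Set
\[
I=\sum_\alpha e_\alpha,\qquad Q=\sum_{\alpha<\beta,\ k_\alpha\ge k_\beta}|J_\alpha||J_\beta|,
\qquad R=\sum_{\alpha\ {\rm expansive}}|J_\alpha|^2,
\]
and define the Glimm-type functional
\[
\cG=V_{-1}+M(b+3V_g)+M^2(V_0+V_1)+M^3I+M^4(Q+R).
\]

1. \emph{The effect of one operation.} Suppose that $V\le\eta$ before and after the operation.
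In (O4) and (O6) we treat one front at a time. We assign a size $\iota$ to each operation and claim the following bounds.
Quantities that are not listed do not increase.
\[
\begin{array}{c|c|l}
 &\iota&\mbox{increments}\\ \hline
\mbox{(O1), (O2)}&|J||J'|&\Delta I\le C\iota,\quad\Delta Q\le-\iota\\[2pt]
\mbox{(O3)}&|J|&\Delta(V_0+V_1)=-\iota,\quad\Delta b\le C\iota\\[2pt]
\mbox{(O4)}&e&\Delta V_i\le C\iota\ \ (\mbox{all } i),\quad\Delta I\le-\iota/2,\quad\Delta Q,\Delta R\le C\eta\iota\\[2pt]
\mbox{(O5)}&b&\Delta V_{-1}\le C\iota,\quad\Delta b=-\iota,\quad\Delta I,\Delta Q,\Delta R\le C\eta\iota\\[2pt]
\mbox{(O6)}&|J|^2&\Delta I\le C\iota,\quad\Delta Q=\iota/4,\quad\Delta R=-\iota/2
\end{array}
\]
All the bounds on $I$ come from one observation: moving the midpoint of a front by a distance $\ell$
changes $J-\Pi_k(m)J$ by at most $C\ell|J|$.

In (O1) and (O2), the midpoint at which $J$ is tested moves by at most $|J'|$, and conversely.
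The pair leaves $Q$, and the other terms of $Q$ do not increase, by the triangle inequality.
Crossing does not change $R$. Merging occurs only if, for some $z\in\cO$,
\[
0>\lambda_k(m')-\lambda_k(m)=\tfrac12D\lambda_k(z)(J+J'),
\]
where $m$ and $m'$ are the lower and upper midpoints. So the merged front is not expansive, and $\Delta R\le0$.
The line for (O3) is immediate.

In (O4), write $J_i=\Pi_i(m)J$. Then $|J_k-J|=e$, and $|J_i|\le Ce$ for $i\ne k$.
This bounds $\Delta V_i$. It also bounds $\Delta Q$, since no pair of the three new fronts enters $Q$.
The new midpoint is within $Ce$ of $m$ for $i=k$, and within $2\eta$ of $m$ otherwise.
So the new impurities sum to at most $C\eta e\le e/2$.
If the old front is expansive, then $\Delta R\le\sum_i|J_i|^2-|J|^2\le C\eta e$.
If it is not, the new front of family $k$ can be expansive only if $\sigma>0$.
In that case $|J_k|=\sigma\le Ce$ by \eqref{eq:nonexp}. So again $\Delta R\le Ce^2\le C\eta e$.

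In (O5), the new front has $|J|\le\min\{Cb,\eta\}$ and impurity at most $C|J|^2$.
In (O6), the new midpoints are $m\pm J/4$, and the two halves form one new pair in $Q$. The claim is proved.

\smallskip
2. \emph{Monotonicity.} If $M^4\eta\le1$, the five lines of the table bound $\Delta\cG$ by $\iota$ times
\[
CM^3-M^4,\quad CM-M^2,\quad CM^2-\tfrac12M^3,\quad C-M,\quad CM^3-\tfrac14M^4.
\]
Fix $M\ge1$ so that all of these are at most $-1$. Then $\Delta\cG\le-\iota$ at every operation.
Between operations, only $b$ and $V_g$ vary. Since $|\zeta|\le2$, the change of $b$ is at most twice the decrease of $V_g$.
So $\cG$ decreases by at least as much as $V_g$ does.

Initially $\cG\le C\varepsilon$. As long as this holds, $V+b\le C\varepsilon$ before an operation,
and hence $V\le C'\varepsilon\le\eta$ after it.
By induction, Step 1 always applies and the algorithm continues for all $x$.
Only (O4) and (O5) contribute to the production, each by at most $C\iota$, and $\sum\iota\le C\varepsilon$.
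The Lipschitz bound in \eqref{eq:cons} holds because the slopes are bounded.

\smallskip
3. \emph{Consistency.} By \eqref{eq:d2} and \eqref{eq:nonexp}, $\cE\le C(I+R+b)$.
Let $\cG_n$ be the value of $\cG$ just before the round (O4)--(O6) on $x=x_0+nh$.
In that round, the splittings leave $I$ at most half the sum of their sizes, the emission leaves $b=0$,
and the halvings leave $R$ equal to half the sum of their sizes.
So $I+R+b\le C\sum\iota$ at the end of the round, the sum being taken over the round.
Until the next round, $I+R+b$ grows by at most $C\iota$ per operation, plus twice the decrease of $V_g$.
By Step 2,
\[
\cE(x)\le C(\cG_n-\cG_{n+1})\qquad\mbox{for $nh<x-x_0<(n+1)h$}.
\]
Integrating and summing over $n$ proves \eqref{eq:cons}.
\end{proof}

\subsection{The $L^1$--stability estimate}

\begin{proposition}\label{prop:stab}
Let $z$ and $\hat z$ be front functions on $[x_0,x_1]$, each with production at most $\eta$,
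and let $\cE$ and $\hat\cE$ be their defects. Then
\[
\|z(x_1)-\hat z(x_1)\|\le C\|z(x_0)-\hat z(x_0)\|+C\int_{x_0}^{x_1}(\cE+\hat\cE)\,\dd x.
\]
\end{proposition}

\begin{proof}
1. \emph{The functional.} At each point below the wall, set
\[
\xi=\tfrac12(z+\hat z),\qquad Z=z-\hat z,\qquad Z_i=\Pi_i(\xi)Z,\qquad Z_i=q_i\,r_i(\xi)\ \ \mbox{for $i=\pm1$}.
\]
Let $A_i(x,y)$ be the total strength of those fronts $\alpha$, of either function, for which one of the following holds:
\begin{itemize}
\item $(k_\alpha-i)(y-y_\alpha)>0$;
\item $k_\alpha=i\ne0$, the front belongs to $z$, and $q_i(y)(y-y_\alpha)>0$;
\item $k_\alpha=i\ne0$, the front belongs to $\hat z$, and $q_i(y)(y-y_\alpha)<0$.
\end{itemize}
Let $\Theta(x)$ be the production of both functions in $(x,x_1)$. Define
\[
\mathscr L(x)=\sum_i\int_{-\infty}^{g(x)}W_i|Z_i|\,\dd y,\qquad W_i=\omega_i+K(A_i+\Theta),
\]
where $\omega_{-1}=\omega_0=1$ and $\omega_1=\omega\ge1$.
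We require $4K\eta\le1$, so that $\omega_i\le W_i\le\omega_i+1$.
Then $\mathscr L$ is comparable to $\|z-\hat z\|$. It is symmetric in $z$ and $\hat z$.

At a breakpoint, for almost every $y$, the vectors $Z_i$ are unchanged and $A_i$ rises by no more than $\Theta$ falls.
So $\mathscr L$ does not increase there.

Between breakpoints, interleave the two lists of fronts according to their positions.
Ties may be broken arbitrarily, a gap of zero width receiving the states and weights that the chosen order dictates.
For each order, $\mathscr L$ is an affine function of the positions and of $g(x)$,
on the closed set of $x$ where that order is valid.
So $\mathscr L$ is Lipschitz, and almost everywhere on that set its derivative is that of the affine expression.
We add the telescoping sum of the jumps of $W_i\lambda_i(\xi)|Z_i|$ and obtain
\begin{equation}\label{eq:deriv}
\begin{gathered}
\mathscr L'=\sum_\alpha\sum_iE_{\alpha,i}-\sum_iW_i\,(\lambda_i(\xi)-g')\,|Z_i|\Big|_{\rm wall},\\
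E_{\alpha,i}=\big[W_i\,(\lambda_i(\xi)-s_\alpha)\,|Z_i|\big]_\alpha .
\end{gathered}
\end{equation}
It suffices to bound the wall term by $C(b+\hat b)$, and $\sum_iE_{\alpha,i}$ by $Cd_\alpha$.

\smallskip
2. \emph{The wall.} Since $n_{g'}$ is linear, both $n_{g'}(\xi)$ and $n_{g'}(Z)$ are $O(b+\hat b)$.
Hence, by Lemma \ref{lem:alg}(i), so are
\[
\lambda_0(\xi)-g'=\frac{n_{g'}(\xi)}{\zeta(\xi)}\qquad\mbox{and}\qquad n_{g'}(Z_0)=(\lambda_0(\xi)-g')\,\zeta(Z_0).
\]
Applying $n_{g'}$ to $Z=q_{-1}r_{-1}+Z_0+q_1r_1$ and using \eqref{eq:gnl}, we find $|q_{-1}|\le C(|q_1|+b+\hat b)$.
The wall term in \eqref{eq:deriv}, with its minus sign, is therefore at most
\[
(C-c\,\omega)|q_1|+C(b+\hat b).
\]
Fix $\omega$ so that $C-c\,\omega\le0$.

\smallskip
3. \emph{The jump relation at a front.} By symmetry, it is enough to consider a front of $z$, across which $\hat z$ is constant.
We drop the index $\alpha$, and use the superscripts $\pm$ for values above and below the front. Put
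\[
\delta=|J|,\qquad \mu_i^\pm=\lambda_i(\xi^\pm)-s,\qquad \beta_i^\pm=\mu_i^\pm Z_i^\pm,\qquad\beta^\pm=\sum_i\beta_i^\pm,
\]
and
\[
T=\sum_{i\ne k}\big(|\beta_i^+|+|\beta_i^-|\big),\qquad X=T+\frac d\delta,\qquad
H=\begin{cases}|q_k^+q_k^-|&\mbox{if $k=\pm1$},\\0&\mbox{if $k=0$}.\end{cases}
\]
We have $\xi^+-\xi^-=J/2$, so the jumps of $Z_i$ and $q_i$ are $O(\delta)$.
By \eqref{eq:sep}, $|Z_i^\pm|\le CT$ for $i\ne k$. We claim that
\begin{equation}\label{eq:speed}
\mu_k^\pm=\begin{cases}-c^\pm q_k^\mp+O(X)\ \ \mbox{with $c\le c^\pm\le C$}&\mbox{if $k=\pm1$},\\
O(X)&\mbox{if $k=0$}.\end{cases}
\end{equation}
Indeed, $s=\lambda_k(m)+O(d/\delta)$ by \eqref{eq:d1}. For $k=\pm1$,
\[
\xi^\pm-m=-\tfrac12Z^\mp=-\tfrac12q_k^\mp r_k(\xi^\mp)+O(T),
\]
and the claim follows from the mean value theorem and \eqref{eq:gnl}.
For $k=0$, two applications of \eqref{eq:ld} give
$\lambda_0(z^\pm)-\lambda_0(\xi^\pm)=O(T)$ and $\lambda_0(z^\pm)-\lambda_0(m)=O(e)=O(d)$.

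By \eqref{eq:speed}, $|\beta^\pm|\le C(H+X)$.
Now apply \eqref{eq:roe} to the pairs $(\hat z,z^+)$ and $(\hat z,z^-)$, and subtract:
\begin{equation}\label{eq:key}
DG(\xi^+)\beta^+-DG(\xi^-)\beta^-=[F-sG]=O(d).
\end{equation}
Since $d\le\delta X$ and $\beta_i^\pm=\Pi_i(\xi^\pm)\beta^\pm$, it follows that
\begin{equation}\label{eq:beta}
|\beta_i^+-\beta_i^-|\le C\delta(H+X)\qquad\mbox{for all $i$}.
\end{equation}
For $i=\pm1$, the scalars $f_i^\pm=\mu_i^\pm q_i^\pm=\beta_i^\pm\cdot r_i(\xi^\pm)$ satisfy the same estimate.

\smallskip
4. \emph{The families $i\ne k$.} By \eqref{eq:sep},
$E_i=\sgn(i-k)\,(W_i^+|\beta_i^+|-W_i^-|\beta_i^-|)$.
If $i=0$ or $q_i^+q_i^->0$, then $W_i^+-W_i^-=-\sgn(i-k)K\delta$, and \eqref{eq:beta} gives
\begin{equation}\label{eq:trans}
E_i\le-\tfrac12K\delta\big(|\beta_i^+|+|\beta_i^-|\big)+C\delta(H+X).
\end{equation}
Otherwise $f_i^+f_i^-\le0$, so that $|\beta_i^+|+|\beta_i^-|=|f_i^+-f_i^-|\le C\delta(H+X)$.
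As $K\delta\le1$, \eqref{eq:trans} holds in this case too.

\smallskip
5. \emph{The family $k$.} We show that
\begin{equation}\label{eq:own}
E_k\le-cK\delta H+C\delta(H+X).
\end{equation}

\emph{Case 1}: $k=0$. Here $W_0^+=W_0^-$, and
\[
\big|\mu_0^+|Z_0^+|-\mu_0^-|Z_0^-|\big|\le|\beta_0^+-\beta_0^-|+2|\mu_0^-|\,|Z_0^+-Z_0^-|\le C\delta X
\]
by \eqref{eq:speed} and \eqref{eq:beta}.

\emph{Case 2}: $k=\pm1$ and $q_k^+q_k^->0$. Let $\varsigma$ be the common sign of $q_k^\pm$.
Then $W_k^+-W_k^-=\varsigma K\delta$, so
\[
E_k=\varsigma(W_k^+f_k^+-W_k^-f_k^-)\le\tfrac12K\delta(f_k^++f_k^-)+C|f_k^+-f_k^-|.
\]
By \eqref{eq:speed}, $f_k^\pm=-c^\pm H+O(\eta X)$. Since $K\eta\le1$, \eqref{eq:own} follows.

\emph{Case 3}: $k=\pm1$ and $q_k^+q_k^-\le0$. Now $|q_k^\pm|\le|q_k^+-q_k^-|\le C\delta$, and \eqref{eq:speed} gives
\[
E_k=-W_k^+c^+q_k^-|q_k^+|+W_k^-c^-q_k^+|q_k^-|+O(\delta X).
\]
If $q_k^+\le0\le q_k^-$, this is at most $-cH+C\delta X$.
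If $q_k^-\le0\le q_k^+$, it is at most $CH+C\delta X$, and we show that $H\le C\delta X$.
Let $l(z)$ be the linear form with $\Pi_k(z)=r_k(z)\,l(z)$. Since $\delta\le|\sigma|+e$,
\[
0\le q_k^+-q_k^-=l(\xi^+)J+\big(l(\xi^+)-l(\xi^-)\big)Z^-=\sigma+O(\eta\delta)\le2\sigma_++e.
\]
So $H\le(2\sigma_++e)^2\le Cd\le C\delta X$ by \eqref{eq:d1}.
In both situations \eqref{eq:own} follows, because $K\delta\le1$.

\smallskip
Adding \eqref{eq:trans} and \eqref{eq:own}, we get
$\sum_iE_i\le(C-cK)\,\delta\,(H+T)+Cd$, where $C$ and $c$ do not depend on $K$.
We fix $K\ge C/c$, and the proof is complete.
\end{proof}

\subsection{The solution map}

The radius $\eta$ is now fixed.

\begin{proposition}\label{prop:map}
There is $\varepsilon_1>0$ such that the following holds whenever $\mathbf{(g)}$ is satisfied with $\varepsilon\le\varepsilon_1$.
Every profile $U$ at $x_0$ with $\|U\|_{BV}\le\varepsilon$ determines profiles $\cP(x,x_0)U$, $x\ge x_0$,
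with $\cP(x_0,x_0)U=U$ and with these properties.
\begin{enumerate}
\item[\rm(i)] Their variation, their $L^\infty$ distance from $\uU$, and their Lipschitz constant in $x$ for the $L^1$ norm
are at most $C\varepsilon$.
\item[\rm(ii)] For every front function $z$ on $[x_0,x]$ with production at most $\eta$,
\begin{equation}\label{eq:err}
\|z(x)-\cP(x,x_0)U\|\le C\|z(x_0)-U\|+C\int_{x_0}^x\cE.
\end{equation}
\item[\rm(iii)] The maps $\cP(x,x_0)$ are Lipschitz in $L^1$ with constant $C$.
Moreover, $\cP(x,x')\cP(x',x_0)U=\cP(x,x_0)U$ whenever $\|\cP(x',x_0)U\|_{BV}\le\varepsilon_1$.
\item[\rm(iv)] For $x_0=0$, the function $\cP(\cdot,0)U$ is an entropy solution with $U_0=U$.
\end{enumerate}
\end{proposition}

\begin{proof}
Choose step profiles of variation at most $\varepsilon$ that converge to $U$ in $L^1$ as $h\to0$, and run the algorithm.
By Propositions \ref{prop:scheme} and \ref{prop:stab}, $z_h(x)$ is Cauchy in $L^1$, uniformly in $x$,
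and its limit does not depend on the choices made. Call the limit $\cP(x,x_0)U$.
Then (i) follows from Proposition \ref{prop:scheme}, and (ii) from Proposition \ref{prop:stab} with $\hat z=z_h$.
For the Lipschitz bound in (iii), apply (ii) to the approximations of a second profile.
For the composition rule, apply (ii) on $[x',x]$ to $z_h$ and the profile $\cP(x',x_0)U$.

For (iv), integrate by parts in each region where $z_h$ is constant.
With $z_h$ and $z_h(0)$ in place of $U$ and $U_0$, the left-hand side in Definition \ref{def:sol}(i) equals
\[
\int_0^\infty\Big((F-g'G)\cdot\varphi\big|_{\rm wall}-\sum_\alpha[F-s_\alpha G]_\alpha\cdot\varphi(x,y_\alpha)\Big)\dd x.
\]
By \eqref{eq:quad}, and because $\varphi_2=\varphi_3=0$ on $\Gamma$, the integrand is $O(\cE)\|\varphi\|_{L^\infty}$.
In the same way, \eqref{eq:d2} bounds the left-hand side in Definition \ref{def:sol}(ii) from above by
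$C\|\psi\|_{L^\infty}\int\cE$. By \eqref{eq:cons}, both conditions hold in the limit.
By (i), the limit is in $BV_{\rm loc}(\overline\Omega)$.
The component $\varphi_1$ need not vanish on $\Gamma$, so the Gauss--Green formula, applied to the mass equation,
shows that the trace of $\rho(v-g'w)$ is zero.
\end{proof}

\section{Comparison between Different Systems and Wedges}

The bound on the production can now be removed.

\begin{lemma}\label{lem:err}
There is $\varepsilon_2>0$ such that, if $\varepsilon\le\varepsilon_2$ in Proposition {\rm\ref{prop:map}},
then \eqref{eq:err} holds, with a larger $C$, for every front function of total strength at most $\varepsilon_2$.
\end{lemma}

\begin{proof}
Let $x_0<x_1<\dots<x_n=x$ be the endpoints and breakpoints of $z$.
On $[x_{j-1},x_j]$ the production is zero, so Proposition \ref{prop:map}(ii) applies there.
For small $\varepsilon_2$, all the profiles below have variation at most $\varepsilon_1$. By Proposition \ref{prop:map}(iii),
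\begin{align*}
\|z(x)-\cP(x,x_0)z(x_0)\|
&\le\sum_{j=1}^n\big\|\cP(x,x_j)z(x_j)-\cP(x,x_{j-1})z(x_{j-1})\big\|\\
&\le C\sum_{j=1}^n\big\|z(x_j)-\cP(x_j,x_{j-1})z(x_{j-1})\big\|\le C\int_{x_0}^x\cE.
\end{align*}
One more use of the Lipschitz bound replaces $z(x_0)$ by $U$.
\end{proof}

\begin{proposition}\label{prop:comp}
Let $\cP$ and $\tilde\cP$ be the maps for $(\tau,g)$ and $(\tilde\tau,\tilde g)$, where $\tau,\tilde\tau\in[0,\eta]$
and both walls satisfy $\mathbf{(g)}$. Let $U$ and $\tilde U$ be profiles at $x_0$, for the respective walls,
of variation at most $\varepsilon$. If $\varepsilon$ is small, then
\begin{align}
\|\cP(x,x_0)U-\tilde\cP(x,x_0)\tilde U\|
\le C\Big(&\|U-\tilde U\|+\varepsilon|g(x_0)-\tilde g(x_0)|\nonumber\\
&+\int_{x_0}^x|g'-\tilde g'|+\varepsilon(x-x_0)|\tau^2-\tilde\tau^2|\Big).\label{eq:comp}
\end{align}
\end{proposition}

\begin{proof}
Let $\tilde U_h$ be the approximations of $\tilde\cP(\cdot,x_0)\tilde U$, written in the variables $(\rho,u,v,p)$,
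and let $\tilde\cE$ be their defect for $(\tilde\tau,\tilde g)$. Consider the translate
\[
U_h^*(x,y)=\tilde U_h\big(x,\ y-g(x)+\tilde g(x)\big).
\]
It has the same states, and its slopes are changed by $g'-\tilde g'=O(\varepsilon)$.
So it is a front function for $(\tau,g)$, of total strength at most $C\varepsilon$.

The fluxes are smooth functions of $(\rho,u,v,p,\tau^2)$.
Hence the quantity $d$ of each front, given by \eqref{eq:defect}, changes by at most
$C(|\tau^2-\tilde\tau^2|+|g'-\tilde g'|)\,|J|$.
The quantity $b=\sqrt\rho\,|v-g'(1+\tau^2u)|$ changes by at most $C(\varepsilon|\tau^2-\tilde\tau^2|+|g'-\tilde g'|)$.
The defect of $U_h^*$ for $(\tau,g)$ therefore satisfies
\[
\cE\le\tilde\cE+C\big(\varepsilon|\tau^2-\tilde\tau^2|+|g'-\tilde g'|\big).
\]
A translation by $t$ moves a $BV$ function by at most $|t|$ times its variation on $\R$ in $L^1$, so
\[
\|U_h^*(x)-\tilde U_h(x)\|\le C\varepsilon\Big(|g(x_0)-\tilde g(x_0)|+\int_{x_0}^x|g'-\tilde g'|\Big).
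\]
Apply Lemma \ref{lem:err} to $U_h^*$ and let $h\to0$, using \eqref{eq:cons}.
\end{proof}

Lemma \ref{lem:err} also identifies the limits of the usual schemes.
The next definition lists the properties of the approximations in \cite{bressan,ckxz} that matter here.
In it, $\varepsilon_3>0$ is a small constant depending only on $(\gamma,a_\infty)$.

\begin{definition}\label{def:wft}
\emph{Wave-front tracking approximations} with datum $U$ at $x_0$ are $L^1$--continuous families of step profiles $U_\nu(x)$
below Lipschitz walls $g_\nu$, with finitely many straight fronts over each bounded range of $x$,
that satisfy the following as $\nu\to\infty$. Each $o(1)$ is locally uniform in $x$.
\begin{enumerate}
\item[(a)] $\|U_\nu(x)\|_{BV}+|g_\nu'|\le\varepsilon_3$, $\|U_\nu(x_0)-U\|\to0$, $g_\nu(x_0)\to g(x_0)$,
and $g_\nu'\to g'$ in $L^1_{\rm loc}$.
\item[(b)] The slip condition on $y=g_\nu(x)$ holds up to $o(1)$.
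\item[(c)] Apart from fronts of bounded slope and total strength $o(1)$, every front is an admissible shock,
a contact discontinuity, or a jump of size $o(1)$ along a rarefaction curve.
Its slope is within $o(1)$ of the Rankine--Hugoniot slope or, in the last case, of the characteristic slope.
\end{enumerate}
\end{definition}

\begin{proof}[Proof of Theorem {\rm\ref{thm:1}}]
Let $\cP^{(\tau)}$ be the map of Proposition \ref{prop:map}, and put
\[
\cD_x=\big\{\cP^{(\tau)}(x,x_0)U\,:\ 0\le x_0\le x,\ \ U\mbox{ a profile at }x_0,\ \ \|U\|_{BV}\le\varepsilon\big\}.
\]
By Proposition \ref{prop:map}(i), these profiles satisfy the bound in (ii).
We take $\varepsilon_0$ so small that the preceding results apply with $(C_1+1)\varepsilon$ in place of $\varepsilon$.
Then Proposition \ref{prop:map} gives (i), (ii), and the inclusion $\cP^{(\tau)}(x,x_0)\cD_{x_0}\subset\cD_x$.
Part (iii) is \eqref{eq:comp} with $\tilde\tau=\tau$, combined with the Lipschitz continuity in $x$.

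For (iv), give each front of $U_\nu$ a family $k$ for which $|a_\infty s-k|$ is least.
Translate $U_\nu$ to the wall $g$, as in the proof of Proposition \ref{prop:comp}.
For small $\varepsilon_0$ and $\varepsilon_3$, the result satisfies \eqref{eq:family} and has total strength at most $\varepsilon_2$.
An exact contact discontinuity has $[p]=0$, and an exact admissible shock has $s[p]<0$, so $d=0$ for both.
A jump along a rarefaction curve, with characteristic slope, has $d=O(|J|^2)$.
The exceptional fronts in (c) contribute $o(1)$ in total.
Hence $\cE\le o(1)+C|g_\nu'-g'|$, and Lemma \ref{lem:err} gives $U_\nu(x)\to\cP^{(\tau)}(x,x_0)U$ in $L^1$.
\end{proof}

\begin{remark}\label{rem:offset}
The term $|g(x_0)-\tilde g(x_0)|$ is needed in \eqref{eq:stab}.
Take $x_0$ large, and walls satisfying $\mathbf{(g)}$ with $g=-1$ and $\tilde g=-2$ on $[x_0,\infty)$.
For a small $\sigma<0$, solve $J=\sigma r_1(\uz-J/2)$.
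Let $U=\tilde U$ equal $\uz-J$ on $(-Y,-3)$, and $\uz$ elsewhere.
The jump at $y=-3$ is a front of family $1$ that has $e=0$ and is not expansive.
If $Y$ is large, the algorithm carries it unchanged until it reaches the wall.
For the wall $g$, the state $\uz-J$ thus enters the strip $-2<y<-1$, where the other solution is $\uU$ by convention.
For such $x'=x''$, the left-hand side of \eqref{eq:stab} is positive, while the other three terms on the right vanish.
\end{remark}

\section{Proof of Theorem \ref{thm:2} for Problem II}

\begin{proof}
1. \emph{The convergence rate.} Estimate \eqref{eq:rate} is \eqref{eq:comp} with
$x_0=0$, $\tilde\tau=0$, $\tilde g=g$, and $\tilde U=U=U_0$.

\smallskip
2. \emph{Optimality.} Let $\theta=\varepsilon/2$, $U_0=\uU$, and $g(x)=-\theta\min\{x,x_*\}$.
These data satisfy all the stated assumptions. Consider the equations
\[
J=\sigma\,r_{-1}(\uz+J/2),\qquad n_{-\theta}(\uz+J)=0
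\]
for $(J,\sigma)$. When $\theta=0$, they are solved by $(0,0)$ for every small $\tau$.
Their linearization there is invertible, because $n_0(r_{-1})\ne0$.
The implicit function theorem gives a solution that is smooth in $(\theta,\tau^2)$.
Put $s(\theta,\tau^2)=\lambda_{-1}(\uz+J/2)$.

Consider the front function on $[0,x_*]$ that equals $\uz$ for $y<sx$, and $\uz+J$ for $sx<y<-\theta x$.
It has $b=0$, and $[F-sG]=0$ by \eqref{eq:roe}.
The state behind the front has $v=-\theta w\le-\theta/2$.
The mass flux is $j=-s$, so \eqref{eq:rh} gives $s[p]=s^2v<0$.
The defect therefore vanishes. By \eqref{eq:err}, this function is $U^{(\tau)}$ for $x\le x_*$.

By \eqref{eq:bg}, $s(0,\tau^2)=-(a_\infty^2-\tau^2)^{-1/2}$.
So $\partial s/\partial(\tau^2)=-1/(2a_\infty^3)$ at $\theta=\tau=0$. After decreasing $\varepsilon_0$ and $\tau_0$,
\[
s(\theta,0)-s(\theta,\tau^2)\ge\frac{\tau^2}{4a_\infty^3}.
\]
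Between the two shocks, that is, for $s(\theta,\tau^2)x<y<s(\theta,0)x$, we have $v^{(0)}=0$ and $v^{(\tau)}\le-\varepsilon/4$.
Consequently,
\[
\|U^{(\tau)}(x,\cdot)-U^{(0)}(x,\cdot)\|\ge\frac{\varepsilon\,x\,\tau^2}{16a_\infty^3}\qquad\mbox{for $0\le x\le x_*$}.\qedhere
\]
\end{proof}

\end{document}
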